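# The oracle property of coordinate-independent sparse estimation in high dimensions at the optimal signal strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coordinate-independent sparse estimation (CISE) combines sufficient dimension reduction with variable selection by penalizing the rows of a generalized eigenvector matrix. Its oracle property is known for a local minimizer and a fixed number $p$ of predictors. We establish it for every global minimizer when $p$ may far exceed the sample size $n$. With suitably constructed weights, CISE coincides with the oracle estimator with high probability once the smallest active row has norm at least a constant times $\sqrt{(\log p)/n}$. No procedure can select the variables below this order. The result needs no Gaussian or incoherence assumption and no separate restriction on the number $q$ of active predictors, and it covers five standard dimension reduction methods. The main obstacle is a bias of order $q/n$ in the gradient at the oracle estimator. We show that this bias occurs, and we avoid it by a recursion on batches of the sample. For sliced inverse regression and principal fitted components under the linearity condition, the weights cost $O(np\log n)$ operations.

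## 1. Introduction

Let $y$ be a response and $\mathbf x\in\mathbb R^p$ a vector of predictors with covariance matrix $\Sigma$. Sufficient dimension reduction (SDR) seeks the central subspace, the smallest subspace onto which $\mathbf x$ can be projected without losing information about $y$ [Cook (1998)]. We take its dimension $d$ to be fixed and known.

Many estimators of this subspace solve a generalized eigenvalue problem [Li (2007)]. Examples are sliced inverse regression [SIR; Li (1991)], sliced average variance estimation [SAVE; Cook and Weisberg (1991)], directional regression [DR; Li and Wang (2007)] and principal fitted components [PFC; Cook (2007)]. Principal component analysis (PCA) has the same form. A predictor is *active* if its row in the population eigenvector matrix is nonzero. We write $q$ for the number of active predictors and $\beta$ for the smallest norm of an active row.

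Chen, Zou and Cook (2010) introduced CISE, which adds a weighted sum of row norms to the eigenvalue criterion. They proved that, for fixed $p$, some local minimizer removes the inactive predictors and is asymptotically equivalent to the oracle estimator, which is computed from the active predictors alone. They asked whether this remains true when $p>n$.

Much has since been learned about related estimators. Wu and Li (2011) allowed $p$ to diverge. Estimation rates for sparse SIR were obtained by Lin, Zhao and Liu (2019), Tan, Shi and Yu (2020) and Lin et al. (2021), and for general sparse eigenvalue problems by Tan et al. (2018). Qian, Ding and Cook (2019), Zeng, Mai and Zhang (2024) and Jin and Luo (2024) developed variable selection for broad families of SDR methods with $p\gg n$.

To our knowledge, the available selection guarantees pay one of two prices. Those derived from an $\ell_2$ error bound require $n\beta^2\gtrsim q\log p$. Since $q\beta^2$ is bounded, this confines them to $q^2\log p\lesssim n$. The others rely on a Gaussian or spiked model, or on an incoherence condition [Amini and Wainwright (2009), Gaynanova and Kolar (2015), Lei and Vu (2015), Neykov, Lin and Liu (2016)].

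In this article we answer the question of Chen, Zou and Cook under the single signal condition
$$n\beta^2\ge C\log p ,$$
which is also necessary up to the constant. It allows $q$ to be of order $n/\log p$. Apart from bounded spectra and an eigenvalue gap, the general result assumes only that each fixed bilinear form of the sample matrices concentrates.

The weights recommended by Chen, Zou and Cook are built from the unpenalized estimator, which is unavailable when $p>n$, so new weights are needed. The usual replacement, a concave penalty, cannot cover the whole range: without a distributional model, the gradient at the oracle estimator can have a bias of order $q/n$, far larger than $\beta$. A similar bias is known for misspecified least squares [Chang, Kuchibhotla and Rinaldo (2023)].

Our weights come from an algorithm that alternates between thresholding and refitting, as in hard thresholding pursuit [Foucart (2011)] and forward–backward selection [Zhang (2011)]. The refit is an Oja-type recursion on fresh batches. Fresh batches were used for sparse PCA by Kumar et al. (2026), and Oja's algorithm was studied entrywise by Kumar, Pandey and Sarkar (2025). What is new here is a refit with root-$n$ error in every fixed direction, at a confidence level matched to the number of variables that are still misclassified. This lets all thresholding rounds share one sample, and no logarithmic factor is lost.

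Section 2.1 gives the assumptions, and Section 2.2 treats CISE with arbitrary weights. Sections 2.3 and 2.4 construct the weights. The main theorem and its converse are in Section 2.5, and tuning is discussed in Section 2.6. Section 3 contains concluding remarks. All proofs are in the Appendix.

## 2. Theory and methodology

### 2.1. Generalized eigenvalue problems in high dimensions

For a matrix $V$ with $p$ rows, $v_j^T$ is its $j$th row, and $V_T$ is obtained by setting the rows outside $T$ to zero. The Frobenius norm and inner product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The distance $D(V,V')$ is the operator norm of the difference between the projections onto the two column spaces.

Let $M$ and $N$ be the population matrices of a method, with generalized eigenvalues $\lambda_1\ge\dots\ge\lambda_p$. Let $V_0\in\mathbb R^{p\times d}$ contain the leading eigenvectors, so that $MV_0=NV_0\Lambda$ and $V_0^TNV_0=I_d$. Its set of nonzero rows is $S$, with $q=|S|$ and $\beta=\min_{j\in S}\|v_{0j}\|$. The sample versions computed from $m$ independent observations are $M_m$ and $N_m$.

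Given weights $\theta_j\in[0,\infty]$, CISE minimizes
$$Q(V)=-\operatorname{tr}(V^TM_nV)+\sum_{j=1}^p\theta_j\|v_j\|\quad\text{subject to }V^TN_nV=I_d. \tag{2.1}$$
An infinite weight forces a zero row. The oracle estimator $\widehat V_O$ maximizes $\operatorname{tr}(V^TM_nV)$ under the same constraint and $V=V_S$. For PCA, SIR and PFC, it is the usual estimator computed from the active predictors.

**Assumption 1.** For some $\kappa\ge1$, we have $0\le M\le\kappa I$, $\kappa^{-1}I\le N\le\kappa I$ and $\lambda_d-\lambda_{d+1}\ge\kappa^{-1}$.

**Assumption 2.** The matrix $M_m$ is symmetric and $N_m\ge0$. For some $\nu\in(0,1]$, all $m$, all unit vectors $u,v$ and all $0<s\le1$,
$$\Pr\{|u^T(M_m-M)v|>s\}\le\kappa\exp(-\nu ms^2/\kappa),$$
and the same bound holds for $N_m-N$.

Assumption 2 is a dimension-free form of root-$n$ consistency. The factor $\nu$ accommodates weak signals. To treat specific methods we use the following condition.

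**Assumption 3.** Every unit linear combination of $\mathbf x-E\mathbf x$ has sub-Gaussian norm at most $\kappa_0$, and $\kappa_0^{-1}I\le\Sigma\le\kappa_0I$. For PFC, the basis vector $\mathbf f(y)$ satisfies the same conditions and has dimension at most $\kappa_0$. For sliced methods, the slices are fixed and have probabilities $\pi_h\ge\kappa_0^{-1}$.

SIR is the case of PFC in which $\mathbf f$ lists the indicators of all slices but one. For both methods the kernel is $\Sigma_{\rm fit}=\operatorname{Cov}(\mathbf x,\mathbf f)\operatorname{Var}(\mathbf f)^{-1}\operatorname{Cov}(\mathbf f,\mathbf x)$.

**Proposition 1.** *Under Assumption 3, Assumption 2 holds, with $\kappa$ depending only on $\kappa_0$, in each of the following cases:*

*(i) PCA, with $(M,N)=(\Sigma,I)$ and $\nu=1$;*

*(ii) SIR and PFC, with $(M,N)=(\Sigma_{\rm fit}/\nu,\Sigma)$ and any $\nu\in(0,1]$ such that $\Sigma_{\rm fit}\le\kappa_0\nu I$.*

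In case (ii), Assumption 1 makes $\nu$ the order of the leading eigenvalues of $\Sigma_{\rm fit}$, which may tend to zero.

Throughout, we fix a number $\ell\ge\log(2p)$ and put
$$\sigma=\{\ell/(\nu n)\}^{1/2}.$$
Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $\kappa$, $\kappa_0$ and $d$, and may change from line to line.

### 2.2. Global minimizers of CISE

Define
$$a_n=\Big(\sum_{j\in S}\theta_j^2\Big)^{1/2},\qquad b_n=\min_{j\notin S}\theta_j,\qquad \lambda_{n1}=\inf\{\lambda\ge0:M_n\le\lambda N_n\}.$$
For SIR and PFC, $\lambda_{n1}\le1/\nu$ for every $p$.

**Theorem 1.** *Suppose that Assumptions 1 and 2 hold and $q\sigma^2\le c$. With probability at least $1-Ce^{-\ell}$, the following holds simultaneously for all weights with $a_n\le c$ and*
$$b_n\ge C\Big\{\sigma(1+\lambda_{n1})^{1/2}+\frac{q}{\nu n}+a_n\Big\}. \tag{2.2}$$
*Problem (2.1) has a global minimizer, and every global minimizer $\tilde V$ satisfies*
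$$\tilde V_{S^c}=0,\qquad D(\tilde V,\widehat V_O)\le Ca_n .$$

The weights may depend on the data, and $N_n$ may be singular. For fixed $p$, let $\ell\to\infty$ slowly. The events used in the proof then have probability tending to one as soon as $M_n-M$ and $N_n-N$ are $O_p(n^{-1/2})$. Hence Theorems 1 and 2 of Chen, Zou and Cook (2010) hold for every global minimizer under their own assumptions.

Neither of the first two terms in (2.2) can be dropped.

**Proposition 2.** *Let $n,p\to\infty$ with $2\le q\le p/2$ and $q\log p=o(n)$. There are mean-zero sub-Gaussian distributions for which $M_n=n^{-1}\sum_i\mathbf x_i\mathbf x_i^T$ and $N_n=I$ satisfy Assumptions 1 and 2 with $d=\nu=1$, $\beta=q^{-1/2}$ and an absolute constant $\kappa$, and for which the following holds. If $\theta_j=0$ on $S$ and $\theta_j=b_n$ off $S$, where*
$$b_n\le\max\{\sqrt{(\log p)/n},\ q/(2n)\},$$
*then with probability tending to one every global minimizer has a nonzero row outside $S$.*

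Take $n^{2/3}\ll q\ll n/\log p$ in this example. Then $n\beta^2\gg\log p$, but the proof exhibits an inactive predictor whose gradient is at least of order $q/n\gg\beta$. A penalty with slope $O(\beta)$ at zero, such as a concave penalty tuned to be flat at the active rows, then does not have the oracle estimator as a stationary point. This motivates the construction that follows.

### 2.3. Estimating equations for the weights

We use a map $F$ that has a root with nonzero rows exactly $S$, together with a starting value $U$. Any pilot estimator is computed from the first half of the sample. Let $s_0=\lfloor c/\sigma^2\rfloor$ for a small constant $c$. There are three settings.

**(A) Any method satisfying Assumptions 1 and 2.** Let $U$ maximize the sample version of $\operatorname{tr}(V^TMV)$, subject to the sample version of $V^TNV=I_d$ and to having at most $s_0$ nonzero rows. This is the sparse estimator of Vu and Lei (2013), adapted to general $N$. Put
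$$F(V)=MV-NV\,U^TMV .$$

**(B) SIR or PFC with a kernel of rank $d$.** Suppose that Assumption 1 and the conditions of Proposition 1(ii) hold, and that $\lambda_{d+1}=0$. The last condition follows from the linearity condition. No pilot is needed. Put $U=0$ and
$$F(V)=B-\Sigma V,\qquad B=\nu^{-1/2}\operatorname{Cov}(\mathbf x,\mathbf f)\operatorname{Var}(\mathbf f)^{-1/2}.$$

**(C) SAVE or DR.** Suppose that Assumption 3 and the linearity and constant variance conditions hold, and that the $d$th generalized eigenvalue of the method is at least $\kappa^{-1}$. Here $\nu=1$ and $N=\Sigma$. Let $A_h=\operatorname{Var}(\mathbf x\mid\text{slice }h)-\Sigma$. Let $\bar U$ maximize the sample version of $\sum_h\pi_h\|V^TA_hV\|^2$ under the constraints in (A). Put $U=0$ and
$$F(V)=(\sqrt{\pi_1}A_1\bar U,\ \sqrt{\pi_2}A_2\bar U,\ \dots)-\Sigma V .$$
Reduction to a regression by means of a pilot is also used by Gao, Ma and Zhou (2017).

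In each setting, $F_m$ denotes the plug-in version of $F$ computed from $m$ observations, with the pilot held fixed.

### 2.4. Algorithm

The algorithm uses constants $\eta,r,c_0,C_1,C_\tau$, which are specified in the Appendix, and the threshold $\tau=C_\tau\sigma$. Start with $T=\{j:\|u_j\|>\tau\}$ and $\mu=r^2/\tau^2$. While $\mu\ge1$, repeat the following round.

1. Put $K=\lceil C_1\log\{1/(\sigma^2\mu)\}\rceil$. Take $K$ disjoint batches from the second half of the sample, with sizes
$$n_i=\Big\lfloor\frac{n}{8\min\{K,(K-i+1)^2\}}\Big\rfloor,\qquad i=1,\dots,K .$$
Let $F^{(i)}$ be the version of $F$ computed from batch $i$.

2. Starting from $V^{(0)}=U_T$, compute
$$V^{(i)}=\{V^{(i-1)}+\eta F^{(i)}(V^{(i-1)})\}_T\quad(i<K),\qquad Z=V^{(K-1)}+\eta F^{(K)}(V^{(K-1)}).$$

3. Replace $T$ by $\{j:\|z_j\|>\tau\}$ and $\mu$ by $(1-c_0)\mu$.

The output $\widehat S$ is the final set $T$.

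The batches fit into half of the sample, because $\sum_in_i<n/3$. Every round reuses that half. The quantity $\mu$ will be an upper bound on the number of misclassified predictors.

The CISE weights are
$$\theta_j=\theta\,\mathbf 1\{j\notin\widehat S\},\qquad C\Big\{\sigma(1+\lambda_{n1})^{1/2}+\frac{|\widehat S|}{\nu n}\Big\}\le\theta\le\infty, \tag{2.3}$$
and (2.1) is solved on the full sample. The SAVE and DR kernels involve the inverse sample covariance matrix, which does not exist when $p>n$. In setting (C) we therefore take $\theta=\infty$ and form the kernel from the predictors in $\widehat S$. The oracle estimator is then ordinary SAVE or DR applied to the active predictors.

### 2.5. Oracle property

We can now state the main result.

**Theorem 2.** *In each of the settings (A), (B) and (C), the constants of the algorithm can be chosen, depending only on $\kappa,\kappa_0,d$, so that the following holds. If*
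$$\nu n\beta^2\ge C\ell, \tag{2.4}$$
*then with probability at least $1-Ce^{-\ell}$:*

*(i) $\widehat S=S$;*

*(ii) every global minimizer of (2.1) with the weights (2.3) spans exactly the same subspace as the oracle estimator.*

*In setting (B), $\widehat S$ is computed in $O(np\log n)$ arithmetic operations.*

By Proposition 1, Theorem 2 covers PCA, SIR, PFC, SAVE and DR with sub-Gaussian predictors. Part (ii) is an equality, so any limit distribution of the oracle estimator carries over to CISE when $\ell\to\infty$. In setting (A), no linearity condition is used, $M$ may have full rank, and only its leading $d$ eigenvectors need be sparse.

Condition (2.4) cannot be improved, whatever the procedure and whatever the value of $q$.

**Theorem 3.** *Let $d<q<p$, $p\ge d+3$, $\nu\in(0,1]$ and $2q\beta^2\le1$. There is a finite family of Gaussian PFC models, each with $q$ active rows of norm at least $\beta$, such that every selection rule $\check S$ satisfies*
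$$\max\Pr(\check S\ne S)\ge1-\frac{2\nu n\beta^2+\log2}{\log(p-d-1)},$$
*where the maximum is over the family. The family satisfies the conditions of (A) and (B) for SIR and PFC. When $\nu=1$, it also satisfies those of (A) for PCA and those of (C). The constants $\kappa,\kappa_0$ depend only on $d$.*

Since $q\beta^2\le\kappa d$ always holds, the restriction $2q\beta^2\le1$ costs only a constant. Thus $\{\log p/(\nu n)\}^{1/2}$ is the exact order of the signal threshold, including its dependence on the eigenvalue scale $\nu$ for SIR and PFC.

### 2.6. Choice of tuning parameters

When $p\to\infty$ we may take $\ell=\log(2p)$. For bounded $p$, any slowly diverging $\ell$ will do. The algorithm requires $\nu$ and upper bounds on $\kappa$ and $\kappa_0$, but it uses neither $q$ nor $\beta$.

All values of $\theta$ allowed by (2.3) give the same estimator on the event of Theorem 2. The global minimizer can therefore be found by solving an eigenvalue problem of size $|\widehat S|$. In settings (A) and (B), positive weights on $\widehat S$ are also allowed. If $a_n=o_p(n^{-1/2})$ and (2.2) holds, Theorem 1 gives $\sqrt n\,D(\tilde V,\widehat V_O)=o_p(1)$, which is the original form of the oracle property.

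## 3. Discussion

Theorems 2 and 3 determine the signal threshold up to a constant. We have not identified that constant, and we have not treated growing $d$ or data-driven choices of the tuning constants. For SAVE and DR, our construction bypasses the comparison of full and marginal kernels conjectured by Chen, Zou and Cook (2010), and does not settle that conjecture.

The pilots in (A) and (C) involve a combinatorial search. The proof needs only their accuracy to within a small constant, so any pilot with that accuracy can be substituted. For PCA, a polynomial-time pilot over the whole range is not expected, in view of the planted clique reductions of Berthet and Rigollet (2013) and Gao, Ma and Zhou (2017).

## Appendix

We allow $V_0$ to be replaced by $V_0O$ with $O$ orthogonal. Then $\Lambda=V_0^TMV_0$ is symmetric with eigenvalues $\lambda_1,\dots,\lambda_d$. Define
$$M_\perp=M-NV_0\Lambda V_0^TN,\qquad \mathcal H_0\Delta=N\Delta\Lambda-M_\perp\Delta\quad(\Delta\in\mathbb R^{p\times d}).$$
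The operator $\mathcal H_0$ is self-adjoint, and Assumption 1 gives
$$0\le M_\perp\le\lambda_{d+1}(N-NV_0V_0^TN),\qquad \kappa^{-2}\le\mathcal H_0\le\kappa^3. \tag{A.1}$$

A $k$-dimensional unit sphere has a $1/2$-net of size at most $5^k$ and a $1/4$-net of size at most $9^k$. Linear forms attain half of their norm on the first, and bilinear forms attain half of their norm on the second.

Call an estimator $\hat\xi_m$ of a bounded quantity $\xi$ *concentrated* if $\Pr(|\hat\xi_m-\xi|>s)\le C\exp(-c\nu ms^2)$ for $0<s\le1$. By a union bound, a function of boundedly many concentrated estimators is concentrated, provided that it is Lipschitz in a fixed neighborhood of their targets.

**Proof of Proposition 1.** By Bernstein's inequality, sample means of sub-exponential variables are concentrated with $\nu=1$. By the closure property above, so are the bilinear forms of the sample covariance matrix, which proves (i). The same holds for the bilinear forms of the slice covariance matrices, for the slice frequencies, and for the entries of the sample version of $u^T\operatorname{Cov}(\mathbf x,\mathbf f)\operatorname{Var}(\mathbf f)^{-1/2}$.

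Applying the last bound at level $s\sqrt\nu$ shows that the entries of $u^TB_m$ are concentrated with the given $\nu$. Their targets are bounded because $\Sigma_{\rm fit}\le\kappa_0\nu I$. Since $u^TM_mv=(u^TB_m)(v^TB_m)^T$, part (ii) follows. ∎

**Lemma 1.** *Under Assumption 2, for each $\varepsilon\in(0,1)$ there is $c_\varepsilon>0$ with the following property. If $s_0=\lfloor c_\varepsilon/\sigma^2\rfloor\ge1$ and $m\ge n/3$, then with probability at least $1-Ce^{-\ell}$,*
$$|u^T(M_m-M)v|+|u^T(N_m-N)v|\le\varepsilon\|u\|\|v\|$$
*for all $u,v$ with at most $s_0$ nonzero entries each.*

**Proof.** The nets for all pairs of supports contain at most $\exp(Cs_0\ell)$ pairs of points. Each pair violates the bound at level $\varepsilon/2$ with probability at most $C\exp(-c\nu n\varepsilon^2)$. Since $s_0\ell\le c_\varepsilon\nu n$, a union bound applies when $c_\varepsilon$ is small. ∎

**Proof of Theorem 1.** Write $\widehat V=\widehat V_O$, and put
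$$\widehat\Lambda=\widehat V^TM_n\widehat V,\qquad G=M_n\widehat V-N_n\widehat V\widehat\Lambda,\qquad g=\max_j\|g_j\|.$$
The eigenvalue equation of the oracle gives $G_S=0$. Let $\delta_n=\{(q+\ell)/(\nu n)\}^{1/2}$. We work on the event of Lemma 1, for a small $\varepsilon$ chosen in Step 2. The constant in $q\sigma^2\le c$ is taken so small that $q\le s_0$ and $\delta_n\le\varepsilon$.

*Step 1: the gradient at the oracle.* By nets and a union bound, with probability at least $1-Ce^{-\ell}$, the principal submatrices of $M_n-M$ and $N_n-N$ on every set $S\cup\{j\}$ have operator norm at most $C\delta_n$.

The population problem restricted to $S$ has leading eigenvectors $V_0$, and its gap is at least $\kappa^{-1}$ by the Courant–Fischer theorem. After rotating $\widehat V$, the Davis–Kahan theorem therefore gives $\|\Delta\|+\|\widehat\Lambda-\Lambda\|\le C\delta_n$, where $\Delta=\widehat V-V_0$.

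Put $\Xi=(M_n-M)V_0-(N_n-N)V_0\Lambda$ and $Y=\Lambda V_0^TN\widehat V-\widehat\Lambda$. Expanding $G$ gives
$$G=\Xi-\mathcal H_0\Delta+NV_0Y+R,\qquad \max_j\|R_{S\cup\{j\}}\|\le C\delta_n^2 .$$
Since $NV_0Y=\mathcal H_0(V_0Y\Lambda^{-1})$, we have $G=\Xi-\mathcal H_0\Delta'+R$ for a matrix $\Delta'$ supported on $S$. Let $\mathcal H_S$ be the compression of $\mathcal H_0$ to such matrices. The equation $G_S=0$ yields $\Delta'=\mathcal H_S^{-1}(\Xi+R)_S$.

Hence each entry of $G$ is within $C\delta_n^2$ of the corresponding entry of $\Xi-\mathcal H_0\mathcal H_S^{-1}\Xi_S$. The latter has the form $\langle W,\Xi\rangle$ with $W$ deterministic and $\|W\|\le C$. Assumption 2 and a union bound over the $pd$ entries give, with probability at least $1-Ce^{-\ell}$,
$$g\le C\{\sigma+q/(\nu n)\}. \tag{A.2}$$
The rest of the proof is deterministic, and none of the events above involves the weights.

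*Step 2: a global identity.* Let $V$ be feasible. Rotate it so that $X=\widehat V^TN_nV$ is symmetric and nonnegative definite, and put $E=V-\widehat VX$. Then $\widehat V^TN_nE=0$ and $X^2=I_d-E^TN_nE$. Expanding $\operatorname{tr}(V^TM_nV)$ gives
$$\operatorname{tr}\widehat\Lambda-\operatorname{tr}(V^TM_nV)=\operatorname{tr}(\widehat\Lambda E^TN_nE)-\operatorname{tr}(E^TM_nE)-2\langle GX,E\rangle. \tag{A.3}$$
Let $L=\sum_{j\notin S}\|v_j\|$. Since $E_{S^c}=V_{S^c}$, $G_S=0$ and $0\le X\le I_d$, we have $|\langle GX,E\rangle|\le gL$.

Split the rows of $E$ outside $S$ into blocks of size $s_0$, in decreasing order of norm. The norms of these blocks and of $E_S$ sum to at most $2\psi$, where $\psi=\|E\|+L/\sqrt{s_0}$. Applying Lemma 1 block by block gives
$$\|E^T(M_n-M)E\|+\|E^T(N_n-N)E\|\le C\varepsilon\psi^2,\qquad \|\widehat V^T(N_n-N)E\|\le C\varepsilon\psi .$$
The second bound and $\widehat V^TN_nE=0$ imply $\|V_0^TNE\|\le C\varepsilon\psi$. By (A.1), and because $\widehat\Lambda\ge(\lambda_d-C\varepsilon)I_d$,
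$$\operatorname{tr}(\widehat\Lambda E^TN_nE)-\operatorname{tr}(E^TM_nE)\ge(\lambda_d-\lambda_{d+1})\operatorname{tr}(E^TNE)-C\varepsilon\psi^2 .$$
We now fix $\varepsilon$ so small that the right side is at least $c\|E\|^2-C\sigma^2L^2$.

Since $0\le I_d-X\le E^TN_nE\le I_d$, we have $\|I_d-X\|^2\le\operatorname{tr}(E^TN_nE)$. Thus $\|V-\widehat V\|\le C(\|E\|+\sigma L)$. The penalty at $V$ exceeds that at $\widehat V$ by at least $b_nL-a_n\|V-\widehat V\|$. Together with (A.3), this gives
$$Q(V)-Q(\widehat V)\ge c\|E\|^2-Ca_n\|E\|+(b_n-2g-Ca_n-C\sigma^2L)L. \tag{A.4}$$

Suppose that $Q(V)\le Q(\widehat V)$. If $b_n=\infty$, then $L=0$. Otherwise $b_nL\le d\lambda_{n1}+Ca_n\le C(1+\lambda_{n1})$. By (2.2) and (A.2), the bracket in (A.4) is then at least $b_n/2$. In either case,
$$\|E\|\le Ca_n,\qquad L\le Ca_n^2/b_n\le Ca_n,\qquad \|V-\widehat V\|\le Ca_n .$$
The sublevel set $\{Q\le Q(\widehat V)\}$ is therefore compact, so a global minimizer exists. Every global minimizer satisfies the stated bound on $D$.

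*Step 3: exact zeros.* Define
$$\|V\|_*=\|V_S\|+\sum_{j\notin S}\|v_j\|,\qquad J(V)=\operatorname{tr}\{(V^TN_nV)^{-1}V^TM_nV\}.$$
Lemma 1 gives $\|V^TM_nV'\|+\|V^TN_nV'\|\le C\|V\|_*\|V'\|_*$ for all $V,V'$. Hence $J$ has bounded second derivative with respect to $\|\cdot\|_*$ in a ball of fixed radius around $\widehat V$. Its gradient at $\widehat V$ is $2G$.

Let $V$ be a global minimizer. By Step 2, the segment from $V$ to $V_S$ lies within $\|\cdot\|_*$-distance $Ca_n$ of $\widehat V$. Therefore $|J(V)-J(V_S)|\le(2g+Ca_n)L$. The matrix $V'=V_S(V_S^TN_nV_S)^{-1/2}$ is feasible, and it satisfies $J(V')=J(V_S)$ and $\|V'-V_S\|\le CL$. Consequently,
$$Q(V')-Q(V)\le(2g+Ca_n-b_n)L .$$
By (2.2), the right side is negative unless $L=0$. ∎

**Proof of Proposition 2.** Let $\epsilon,\epsilon'$ be independent random signs, and let $\mathbf w$ be $(1+\epsilon')^{1/2}$ times an independent $N(0,I_{q-1})$ vector. Put
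$$(x_1,\dots,x_q)^T=O\,(2\epsilon,\mathbf w^T)^T,\qquad x_{q+1}=\epsilon\epsilon',$$
where $O$ is orthogonal and every entry of its first column equals $q^{-1/2}$. The remaining predictors are independent standard normal variables. Then $\mathbf x$ is sub-Gaussian and $\Sigma=I+3V_0V_0^T$, with $S=\{1,\dots,q\}$ and $\beta=q^{-1/2}$.

A global minimizer supported on $S$ must be the oracle eigenvector $\hat v$, whose eigenvalue we denote by $\hat\lambda\ge4$. Perturbing $\hat v$ to $(\hat v+te_j)/(1+t^2)^{1/2}$ shows that minimality requires
$$b_n\ge2|G_j|\quad\text{for all }j\notin S,\qquad\text{where }G_j=(M_n\hat v)_j .$$

Given the active predictors, the $G_j$ with $j>q+1$ are independent $N(0,\hat\lambda/n)$ variables. Their largest absolute value is at least $\{1-o_p(1)\}\{8(\log p)/n\}^{1/2}$. This rules out $b_n\le\{(\log p)/n\}^{1/2}$.

It remains to consider the case $q/(2n)\ge\{(\log p)/n\}^{1/2}$, in which $q/\sqrt n\to\infty$. In the rotated coordinates write $\hat v=(\alpha,\mathbf a^T)^T$, where $|\alpha|\to1$ in probability. Put $\mathbf c=n^{-1}\sum_i2\epsilon_i\mathbf w_i$. The first eigenvalue equation is $\mathbf c^T\mathbf a=(\hat\lambda-4)\alpha$. Since $\epsilon_i'\mathbf w_i=\mathbf w_i$,
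$$G_{q+1}=\alpha\Big\{2n^{-1}\sum_i\epsilon_i'+(\hat\lambda-4)/2\Big\}.$$
Given the signs, $\mathbf c$ is Gaussian, and $\|\mathbf c\|^2=\{4+o_p(1)\}q/n$. Restricting the Rayleigh quotient to the span of the first coordinate and $\mathbf c$ gives
$$\hat\lambda\ge2+(4+\|\mathbf c\|^2)^{1/2}\ge4+\|\mathbf c\|^2/5$$
with probability tending to one. Hence $2|G_{q+1}|\ge\{4/5-o_p(1)\}q/n$, which rules out $b_n\le q/(2n)$. ∎

The next lemma is the core of Theorem 2. It treats the three settings together.

**Lemma 2.** *Let $U,V^*\in\mathbb R^{p\times k}$ and the map $F$ be deterministic, and let $S\neq\emptyset$ be the set of nonzero rows of $V^*$. Suppose that the following hold for constants $\gamma\ge1$, $r>0$ and $\kappa_1$.*

*(a) $F(V^*+\Delta)=-\mathcal H\Delta+\mathcal L\Delta+P_1\Delta P_2^T\Delta$. Here $\mathcal H$ is a self-adjoint operator with spectrum in $[\gamma^{-1},\gamma]$, $\mathcal L$ is a linear operator, $P_1\in\mathbb R^{p\times p}$ and $P_2\in\mathbb R^{p\times k}$.*

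*(b) $\|V^*\|\le\kappa_1$ and $\|U-V^*\|\le r$.*

*(c) For all fixed $V,W$ with $\|V-V^*\|\le8\gamma r$ and $\|W\|\le1$, and all $0<s\le1$,*
$$\Pr\{|\langle W,F_m(V)-F(V)\rangle|>s\}\le\kappa_1\exp(-\nu ms^2/\kappa_1).$$

*Take $\eta=1/(8\gamma)$ and $C_1=32\gamma^2$. There are $c_0,\varepsilon_0>0$ depending only on $\gamma$, and $C_\tau,C$ depending on $\gamma,k,r,\kappa_1$, with the following property. If*
$$\varepsilon_*:=\|\mathcal L\|_{\rm op}+8\gamma k^2r\|P_1\|_{\rm op}\|P_2\|_{\rm op}\le\varepsilon_0\quad\text{and}\quad\min_{j\in S}\|v_j^*\|\ge16\gamma^2\tau,$$
*then $\Pr(\widehat S=S)\ge1-Ce^{-\ell}$.*

**Proof.** In this proof, $C_\gamma$ depends only on $\gamma$. The constants $c,C$ may depend on $\gamma,k,r,\kappa_1$, but not on $C_\tau$.

For a set $T$, let $V(T)$ minimize $\langle V-V^*,\mathcal H(V-V^*)\rangle$ over matrices supported on $T$, and let $D_T$ be the minimum. Put
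$$\Delta_T=V(T)-V^*,\qquad G=-\mathcal H\Delta_T,\qquad Y=V(T)+\eta G,$$
so that $G_T=0$. We track the potential
$$\Phi(T)=D_T+4\gamma\tau^2(|T|-q).$$
Since $D_T\ge\gamma^{-1}\|V^*_{S\setminus T}\|^2\ge256\gamma^3\tau^2|S\setminus T|$, we have
$$D_T/2+4\gamma\tau^2|T\triangle S|\le\Phi(T)\le D_T+4\gamma\tau^2|T\setminus S|. \tag{A.5}$$
Let $\mathcal T_\mu=\{T:\Phi(T)\le4\gamma\tau^2\mu\}$. This family is deterministic, and its members satisfy
$$|T\triangle S|\le\mu,\qquad\|\Delta_T\|\le3\gamma\tau\sqrt\mu. \tag{A.6}$$

For the initial set $T$, every $j\in S\setminus T$ has $\|v_j^*\|\le2\|u_j-v_j^*\|$, and every $j\in T\setminus S$ has $\tau\le\|u_j-v_j^*\|$. Since $D_T\le\gamma\|V^*_{S\setminus T}\|^2$, (A.5) gives $\Phi(T)\le4\gamma r^2$. Thus the algorithm starts with $T\in\mathcal T_\mu$.

*Step 1: one round contracts the potential.* We show that there are $c_0,\delta>0$, depending only on $\gamma$, with the following property. If $T\in\mathcal T_\mu$ and $\xi=Z-Y$ satisfies
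$$\|\xi_J\|^2\le\delta\tau^2(\mu+|J|)\quad\text{for all }J\subseteq\{1,\dots,p\}, \tag{A.7}$$
then $T'=\{j:\|z_j\|>\tau\}$ belongs to $\mathcal T_{(1-c_0)\mu}$.

Let $T_+=T'\setminus T$ and $T_-=T\setminus T'$. The matrix $V(T)+Y_{T_+}-Y_{T_-}$ is supported on $T'$. Using $G_T=0$ and $G_{T_+}=8\gamma Y_{T_+}$, we get
$$D_{T'}\le D_T-15\gamma\|Y_{T_+}\|^2+\gamma\|Y_{T_-}\|^2 .$$
The thresholding rule gives
$$\tau^2|T_+|\le2\|Y_{T_+}\|^2+2\|\xi_{T_+}\|^2,\qquad \|Y_{T_-}\|^2\le2\tau^2|T_-|+2\|\xi_{T_-}\|^2 .$$
Combining these inequalities,
$$\Phi(T')\le\Phi(T)-\gamma\{\|Y_{T_+}\|^2+\tau^2|T_+|+\tau^2|T_-|\}+10\gamma\|\xi_{T_+\cup T_-}\|^2. \tag{A.8}$$

We next bound $\Phi(T)$ by the decrease in (A.8). We have $D_T=\langle G_{S\setminus T},V^*_{S\setminus T}\rangle\le\|G_{S\setminus T}\|(\gamma D_T)^{1/2}$, and hence
$$D_T\le64\gamma^3\|Y_{S\setminus T}\|^2\le64\gamma^3\{\|Y_{T_+}\|^2+2\tau^2|S\setminus T|+2\|\xi_{S\setminus T}\|^2\}.$$
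The middle term contributes at most $D_T/2$ and can be absorbed. Each index in $T\setminus S$ either lies in $T_-$ or has $\|z_j\|>\tau$. Since $Y_{T\setminus S}=(\Delta_T)_{T\setminus S}$, it follows that
$$\tau^2|T\setminus S|\le\tau^2|T_-|+2\gamma D_T+2\|\xi_{T\setminus S}\|^2 .$$
By (A.5),
$$\Phi(T)\le C_\gamma\{\|Y_{T_+}\|^2+\tau^2|T_-|+\|\xi_{T\triangle S}\|^2\},$$
where we may assume that $C_\gamma\ge\gamma$.

Take $c_0=\gamma/(4C_\gamma)$ and $\delta=\min(1/20,c_0/3)$. Then (A.6), (A.7) and (A.8) give
$$\Phi(T')\le(1-2c_0)\Phi(T)+11\gamma\delta\tau^2\mu\le4\gamma\tau^2(1-c_0)\mu .$$

*Step 2: the refit is accurate in every fixed direction.* Fix $1\le\mu\le r^2/\tau^2$ and $T\in\mathcal T_\mu$, and consider the round started from this deterministic set. Put
$$t=(4k+4)\mu\ell,\qquad\omega=1/(32\gamma^2),\qquad\varrho=8\gamma r .$$
Then $\|I-\eta\mathcal H\|_{\rm op}\le1-4\omega$. We require $\varepsilon_0\le\omega$.

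We first check that the batches are large enough. The quantities $\sigma^2\mu\le r^2/C_\tau^2$ and $q\sigma^2\le\kappa_1^2/C_\tau^2$ are small when $C_\tau$ is large. Using $\log q\le\ell$ and $\nu n=\ell/\sigma^2$, we have
$$\frac{\mu\ell K}{\nu n}\le C\sigma^2\mu\log\frac1{\sigma^2\mu},\qquad \frac{qK}{\nu n}\le Cq\sigma^2\Big(1+\log\frac1{q\sigma^2}\Big),\qquad \frac{K^2}{\nu n}\le C\sigma^2\log^2\frac1{\sigma^2}.$$
Since $|T|\le q+\mu$, it follows that
$$K(|T|+t+K)/(\nu n)\ \text{ is arbitrarily small when }C_\tau\text{ is large}. \tag{A.9}$$
In particular, $n_i\ge n/[16\min\{K,(K-i+1)^2\}]$.

Write $R(\Delta)=\mathcal L\Delta+P_1\Delta P_2^T\Delta$, $E_i=V^{(i)}-V(T)$ and $\zeta_i=F^{(i)}(V^{(i-1)})-F(V^{(i-1)})$. The recursion becomes
$$E_i=\{(I-\eta\mathcal H)E_{i-1}+\eta R(\Delta_T+E_{i-1})+\eta\zeta_i\}_T\qquad(i<K). \tag{A.10}$$
The error $\xi=Z-Y$ is given by the same formula with $i=K$, without the restriction to $T$.

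Let $\Omega_i$ be the event that $\|(\zeta_j)_T\|\le\min(\omega\varrho,1)$ for all $j\le i$. By (A.6), $\|\Delta_T\|\le\varrho/2$ and $\|E_0\|\le r+3\gamma r\le\varrho/2$. Also $\|R(\Delta)\|\le\omega\varrho$ whenever $\|\Delta\|\le\varrho$. By induction in (A.10), on $\Omega_i$ we have
$$\|E_i\|\le(1-4\omega)\varrho/2+2\omega\varrho=\varrho/2 .$$
Batch $i$ is independent of $V^{(i-1)}$. On $\Omega_{i-1}$, condition (c) therefore applies to $\zeta_i$ conditionally on the earlier batches. A net and (A.9) give
$$\Pr(\Omega_{K-1}^c)\le CK5^{k|T|}\exp(-c\nu n/K)\le Ce^{-t}.$$

For a random matrix $X$, define
$$[X]_t=\sup_{\|W\|=1}\big(E|\langle W,X\rangle|^t\big)^{1/t},$$
where the supremum is over deterministic $W$. This is a norm. A deterministic linear operator increases it by a factor of at most its operator norm, and multiplication by an indicator does not increase it.

If $\|X\|\le\varrho$, then $|\langle W,P_1XP_2^TX\rangle|\le\varrho\|P_1\|_{\rm op}\|P_2^TX\|$ for unit $W$. Each of the $k^2$ entries of $P_2^TX$ is a deterministic linear functional of $X$ with norm at most $\|P_2\|_{\rm op}$. Hence
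$$[R(X)]_t\le\varepsilon_*[X]_t. \tag{A.11}$$
On $\Omega_i$, the variable $\langle W,(\zeta_i)_T\rangle$ is bounded by one, so (c) controls its whole tail. Integrating that tail gives $[(\zeta_i)_T\mathbf 1_{\Omega_i}]_t\le C\{t/(\nu n_i)\}^{1/2}$.

Let $e_i=[E_i\mathbf 1_{\Omega_i}]_t$. From (A.10) and (A.11),
$$e_i\le(1-3\omega)e_{i-1}+\varepsilon_*\|\Delta_T\|+C(K-i+1)\sigma\sqrt\mu .$$
The choice of $K$ ensures that $(1-3\omega)^{K-1}\le2\sigma\sqrt\mu$. Since $\sum_jj(1-3\omega)^j\le C_\gamma$, iterating and using (A.6) gives
$$e_{K-1}\le\rho,\qquad\text{where }\rho=C\sigma\sqrt\mu+C_\gamma\varepsilon_*\tau\sqrt\mu .$$
After enlarging the constants, (A.11) gives the same bound for $[(\xi-\eta\zeta_K)\mathbf 1_{\Omega_{K-1}}]_t$.

Apply Markov's inequality to this part of $\xi$. Apply (c) directly to $\zeta_K$, whose batch has size $\lfloor n/8\rfloor$. For every fixed unit $W$, we obtain
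$$\Pr\{|\langle W,\xi\rangle|>C\sigma\sqrt\mu+C_\gamma\varepsilon_*\tau\sqrt\mu\}\le Ce^{-t}. \tag{A.12}$$

*Step 3: all rounds at once.* Choose $\varepsilon_0$ small and then $C_\tau$ large, so that the level in (A.12) is at most $\tfrac12\tau\sqrt{\delta\mu}$. Take a union bound over:

- at most $e^{\mu\ell}$ sets $T\in\mathcal T_\mu$, by (A.6);
- at most $e^{2\mu\ell}$ sets $J$ of size $\min(\lceil\mu\rceil,p)$;
- at most $e^{4k\mu\ell}$ points in a $1/2$-net of the unit matrices supported on $J$.

With probability at least $1-Ce^{-\mu\ell}$, we have $\|\xi_J\|^2\le\delta\tau^2\mu$ for all these $T$ and $J$. Splitting an arbitrary $J$ into at most $1+|J|/\mu$ blocks gives (A.7) for every $T\in\mathcal T_\mu$.

The values of $\mu$ used by the algorithm are deterministic, geometric and at least one. The failure probabilities therefore sum to at most $Ce^{-\ell}$, and no independence between rounds is needed. Outside the failure events, Step 1 shows that $T\in\mathcal T_\mu$ is preserved from round to round. At termination $\mu<1$, and (A.6) gives $T=S$. ∎

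**Proof of Theorem 2.** We have $q\beta^2\le\|V_0\|^2\le Cd$. Thus (2.4) makes $q\sigma^2$ as small as required, and in particular $q\le s_0$. We verify the conditions of Lemma 2, conditionally on the first half of the sample. In every setting, condition (c) follows from the closure property of concentrated estimators, because $\langle W,F_m(V)\rangle$ is a locally Lipschitz function of boundedly many of them.

*Setting (A).* Let $V^TNV=I_d$ and $X=V_0^TNV$. By (A.1),
$$\operatorname{tr}(V^TMV)\le\operatorname{tr}\Lambda-(\lambda_d-\lambda_{d+1})(d-\|X\|^2). \tag{A.13}$$
If $V_0$ is rotated so that $X$ is symmetric and nonnegative definite, then
$$\operatorname{tr}\{(V-V_0)^TN(V-V_0)\}=2(d-\operatorname{tr}X)\le2(d-\|X\|^2).$$

On the event of Lemma 1, passing between the sample and population normalizations moves a matrix with at most $s_0$ nonzero rows by at most $C\varepsilon$. The sample and population objectives of such a matrix differ by at most $C\varepsilon$. Comparing $U$ with the renormalized $V_0$ and using (A.13), we obtain $\|U-V_0\|\le r_1:=C\sqrt\varepsilon$ for a suitable rotation of $V_0$.

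Put $V^*=V_0(U^TNV_0)^{-1}$. Using $MV_0=NV_0\Lambda$, one checks that $F(V^*)=0$. For small $r_1$, we have $\|U-V^*\|\le r:=Cr_1$. The nonzero rows of $V^*$ are then exactly those in $S$, and they have norm at least $\beta/2$.

Expanding $F(V^*+\Delta)$ gives condition (a) with $\mathcal H=\mathcal H_0$, $P_1=-N$, $P_2=MU$ and
$$\mathcal L\Delta=-N\Delta(U^TMV^*-\Lambda)-(NV^*U^TM-NV_0V_0^TM)\Delta .$$
We may take $\gamma=\kappa^3$ by (A.1), and $\varepsilon_*\le Cr_1$. Since $\varepsilon_0$ depends only on $\gamma$, we can fix $\varepsilon$, and with it $s_0$ and $r$, so that $\varepsilon_*\le\varepsilon_0$. Lemma 2 then fixes $C_\tau$, and (2.4) supplies its signal condition.

*Setting (B).* Take $V^*=\Sigma^{-1}B$, $\mathcal H\Delta=\Sigma\Delta$ and $\varepsilon_*=0$. Since $BB^T=M=\Sigma V_0\Lambda V_0^T\Sigma$, we have $V^*V^{*T}=V_0\Lambda V_0^T$. The nonzero rows of $V^*$ are therefore exactly those in $S$, with norms at least $c\beta$, and $\|V^*\|\le C=:r$. Lemma 2 applies.

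Each $F^{(i)}(V)$ can be evaluated in $O(n_ip)$ operations without forming a covariance matrix. A round thus costs $O(np)$ operations, and there are $O(\log n)$ rounds.

*Setting (C).* We first show that an eigenvalue bound for DR implies one for SAVE. Work with standardized predictors. Let $\bar A_h$ be the standardized version of $A_h$, let $m_h$ be the standardized slice means, and put $\bar K=\sum_h\pi_hm_hm_h^T=-\sum_h\pi_h\bar A_h$. The SAVE and DR kernels are, respectively,
$$\sum_h\pi_h\bar A_h^2\qquad\text{and}\qquad 2\sum_h\pi_h(\bar A_h+m_hm_h^T)^2+2\bar K^2+2\operatorname{tr}(\bar K)\bar K .$$
Suppose that the first quadratic form equals $z$ at a unit vector $v$. Then $\|\bar Kv\|\le\sqrt z$ and $(m_h^Tv)^2\le\sqrt z/\pi_h$. Since $\|m_h\|^2\le1/\pi_h$, the second quadratic form is at most $C(z+\sqrt z)$ at $v$. By the Courant–Fischer theorem, the $d$th SAVE eigenvalue is therefore at least $c$ in both cases.

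Under the linearity and constant variance conditions, the columns of $\Sigma^{-1}A_h$ lie in the central subspace [Cook (1998)], and $V_0$ is a $\Sigma$-orthonormal basis of that subspace. Thus $A_h=\Sigma V_0\Psi_hV_0^T\Sigma$ with $\Psi_h$ symmetric, and $\Lambda_S:=\sum_h\pi_h\Psi_h^2\ge cI_d$. For $V^T\Sigma V=I_d$ and $X=V_0^T\Sigma V$,
$$\sum_h\pi_h\|V^TA_hV\|^2\le\operatorname{tr}(X^T\Lambda_SX)\le\operatorname{tr}\Lambda_S-c(d-\|X\|^2),$$
and the left side equals $\operatorname{tr}\Lambda_S$ at $V=V_0$.

By the proof of Proposition 1, Lemma 1 also applies to the sample versions of the $A_h$, and the slice frequencies are concentrated. The argument used in setting (A) then shows that $X=V_0^T\Sigma\bar U$ satisfies $XX^T\ge I_d/2$, with probability at least $1-Ce^{-\ell}$.

The root of $F$ is $V^*=V_0(\sqrt{\pi_1}\Psi_1X,\sqrt{\pi_2}\Psi_2X,\dots)$. It is supported on $S$, has bounded norm, and satisfies $V^*V^{*T}\ge\tfrac12V_0\Lambda_SV_0^T$. Lemma 2 applies as in setting (B). This proves (i).

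In settings (A) and (B), part (ii) follows from Theorem 1 with $a_n=0$, since that theorem holds simultaneously for all weights. In setting (C), on the event $\widehat S=S$, problem (2.1) is the unpenalized problem for the active predictors. ∎

**Proof of Theorem 3.** Let $y$ be uniform on the $2d$ signed coordinate vectors of $\mathbb R^d$, each of which forms one slice. Let
$$\mathbf x\mid y\sim N(\sqrt{d\nu}\,\Gamma_Jy,\ I_p),\qquad\Gamma_J=\Big(\alpha e_1+\beta'\sum_{j\in J}e_j,\ e_2,\dots,e_d\Big).$$
Here $J\subseteq\{d+1,\dots,p\}$ has $q-d$ elements, $\beta'=\beta\sqrt{1+\nu}$, and $\alpha^2=1-(q-d)\beta'^2$. The condition $2q\beta^2\le1$ ensures that $\alpha\ge\beta'$.

In this model $\Sigma_{\rm fit}=\nu\Gamma_J\Gamma_J^T$, $\Sigma=I+\nu\Gamma_J\Gamma_J^T$ and $V_0=\Gamma_J/\sqrt{1+\nu}$. The active set is $\{1,\dots,d\}\cup J$, and every active row has norm at least $\beta$. The component of $\mathbf x$ orthogonal to $\Gamma_J$ is Gaussian and independent of $(y,\Gamma_J^T\mathbf x)$, so the linearity and constant variance conditions hold.

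The nonzero eigenvalues of the normalized SIR problem equal $1/(1+\nu)$. When $\nu=1$, those of SAVE equal $1/4$ and those of DR are at least $1/2$, while PCA has eigenvectors $\Gamma_J$ and gap one. The stated conditions therefore hold.

Fix $J_0$, and let $J$ range over the sets obtained from $J_0$ by exchanging one element. There are $(q-d)(p-q)\ge p-d-1$ such sets. For $n$ observations, the Kullback–Leibler divergence from the law under $J$ to the law under $J_0$ is
$$\tfrac12n\nu\|\Gamma_J-\Gamma_{J_0}\|^2=n\nu\beta'^2\le2\nu n\beta^2 .$$
This bounds the mutual information between the data and a uniformly chosen $J$. Fano's inequality completes the proof. ∎
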